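\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Ecl}{E_{\mathrm{cl}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\allowdisplaybreaks

\begin{document}
\title{How Detectable Can a Reliable Code Be? Optimal Error Exponents for Gaussian Slotted Asynchronism and Broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slotted asynchronous communication over the power-limited Gaussian channel, where the receiver must both tell a codeword from pure noise and decode it. We determine the best trade-off, over all codes and decoders, among the exponents of false alarm, misdetection and decoding error. The characterization is complete above the critical rate. At every lower rate it is exact for an explicit range of decoding exponents, which includes the case where the decoding error is only required to vanish. The converse uses a test channel built from the code itself by optimal transport. The same converse gives the exact error exponent region of the two-user Gaussian broadcast channel near the boundary of its capacity region.
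\end{abstract}

\section{Introduction}

When transmissions are rare, a receiver has to notice a message before it can decode it. The classical solution is a synchronization word in front of the data. Tchamkerten, Chandar and Wornell \cite{TCW09}, \cite{TCW13} showed that this separation is wasteful under strong asynchronism, since the codeword can itself serve for detection.

Wang \cite{Wang10} and Wang, Chandar, Chung and Wornell \cite{WCCW11} isolated this question in a slotted model. Each slot carries a codeword or nothing. The receiver may report a codeword in an empty slot (false alarm, FA), report an empty slot when a codeword was sent (misdetection, MD), or fail to deliver the sent message (decoding error, DE). They asked which triples of exponents are achievable at a given rate. For the narrower problem with no demand on the DE exponent, they gave inner and outer bounds, which meet when the MD exponent is zero.

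Merhav \cite{Merhav13} found the optimum detector/decoder for a given code and computed the three exponents exactly for the fixed composition ensemble over a discrete memoryless channel. Weinberger and Merhav \cite{WM14}, \cite{WM17} developed and extended this analysis. These are achievability results, and they leave open what the best code can do.

In this paper, we answer that question for the Gaussian channel. The optimal code gives a spherical code the least power that meets the DE requirement, and spends the remaining power on a pilot common to all codewords. Gaussian codes with a common offset were already used in \cite{Wang10}, \cite{WCCW11} and in the red alert problem \cite{NSD13}. Our main contribution is the converse, which shows that no other arrangement of codewords does better.

The usual way to a converse on exponents is to replace the channel by a memoryless test channel \cite{Haroutunian68}. Here the test channel that is worst for the optimal code scales the pilot and the data by different factors, and a general code has no identifiable pilot. We therefore let the code define the test channel: it adds to the noisy codeword a multiple of its image under the transport map that makes it Gaussian. One convexity property of this map yields both parts of the converse. The first part is a sphere-packing bound that does not involve the power of the code. The second bounds the detectability of any code that is decodable at a given noise level.

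The converse also applies to broadcasting, because the weak receiver has to detect a cloud of codewords that the strong receiver has to decode. The capacity region of the Gaussian broadcast channel is classical \cite{Bergmans74}. For its error exponents, inner and outer bounds were given in \cite{WPA08}, and superposition ensembles for discrete channels were analyzed in \cite{KM11}, \cite{AM18}. We are not aware of an earlier exact characterization on an open set of rate pairs. We obtain one near every boundary point at which both rates are positive.

Two limitations should be stated. We do not solve the problem for general discrete channels. Also, for DE exponents beyond the range in Theorem 1, the problem contains that of the Gaussian reliability function at low rates, and there our outer bound need not be tight.

Section 2 collects notation and known tools and formulates the problems. Section 3 introduces the transport map. Section 4 states the two theorems, which are proved in Sections 5 and 6.

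\section{Notation Conventions, Preliminaries and Problem Formulation}

\subsection{Notation Conventions and Preliminaries}

Logarithms are natural, $[u]_+=\max\{u,0\}$, and $|\cdot|$ is the Euclidean norm. Differential entropy is denoted by $h$ and divergence by $\calD$. The vectors $N$ and $N'$ are independent standard Gaussian vectors in $\mathbb{R}^n$, with density $\varphi$. We write $W_x=\calN(x,I)$ and $Q_\omega=\calN(0,\omega I)$. Expectation given that the message is $m$ is denoted by $\E_m$. A sequence of probabilities $P_n$ \emph{has exponent at least} $E$ if $\liminf_n-\frac1n\ln P_n\ge E$.

We use two standard inequalities. The entropy power inequality states that, for $U$ independent of $N'$,
\begin{equation}\label{epi}
e^{2h(U+\sigma N')/n}\ge e^{2h(U)/n}+2\pi e\sigma^2 .
\end{equation}
The Gaussian Poincar\'e inequality states that $\mathrm{Var}\,f(N)\le\E|\nabla f(N)|^2$ for locally Lipschitz $f$, in any dimension.

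We also need two changes of measure. First, by data processing,
\begin{equation}\label{dp}
P(\calA)\le\frac{\calD(P\|Q)+\ln2}{\ln(1/Q(\calA))}.
\end{equation}
Second, let $m$ be a random index from a finite set, let $Z$ have density $p_Z$, let $Q$ have a positive density, and put $\ell=\ln(p_Z/Q)$. If $\Pr\{Z\in\calA\mid m\}\ge\delta$ for every $m$, then
\begin{equation}\label{com}
\ln\frac1{Q(\calA)}\le\calD(p_Z\|Q)+\ln\frac1\delta+\sqrt{\frac{\E\,\mathrm{Var}(\ell(Z)\mid m)}{\delta}} .
\end{equation}
Indeed, by Jensen's inequality,
\[
Q(\calA)\ge\E\big[1\{Z\in\calA\}e^{-\ell(Z)}\big]\ge\delta\exp\big\{-\E\,\E_m[\ell(Z)\mid Z\in\calA]\big\},
\]
and by the Cauchy--Schwarz inequality, $\E_m[\ell(Z)\mid Z\in\calA]\le\E_m\ell(Z)+\sqrt{\mathrm{Var}(\ell(Z)\mid m)/\delta}$. We bound the variance in (\ref{com}) by the Poincar\'e inequality, as was done in \cite{PV14}, \cite{FT17}.

From optimal transport we use the following result.

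\medskip\noindent\textbf{Transport theorem.} \emph{Let $q=e^{-V}$ be a smooth probability density on $\mathbb{R}^n$ with finite second moment and $\nabla^2V\preceq I$. There is a map $G$, the gradient of a convex function, that carries $q$ to $\varphi$ \cite{Brenier91}. This map is $1$-Lipschitz (\cite{Caffarelli00}; for this form see \cite[Theorem 1]{CP23}), and $q=\varphi(G)\det\nabla G$ almost everywhere \cite{McCann97}.}

\medskip
Finally, the sphere-packing exponent at rate $R>0$ and signal-to-noise ratio $p\ge e^{2R}-1$ is
\begin{equation}\label{esp}
\Esp(R,p)=\min_{r>0}\Big\{\tfrac12\Big[p-2r\sqrt{p(1-e^{-2R})}+r^2-1\Big]-\ln r+R\Big\}.
\end{equation}
We set $\Esp=0$ for smaller $p$. As $p$ grows from $e^{2R}-1$, the function $\Esp$ increases continuously and strictly from $0$ to $\infty$. We denote its inverse by $p^*(R,E)$, so that $p^*(R,0)=e^{2R}-1$. The critical rate is
\[
\Rcr(p)=\tfrac12\ln\Big(\tfrac12+\tfrac p4+\tfrac12\sqrt{1+p^2/4}\Big).
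\]
It increases with $p$ and is smaller than $\frac12\ln(1+p)$.

\medskip\noindent\textbf{Shannon's theorem} \cite{Shannon59}. \emph{If $\Rcr(p)\le R\le\frac12\ln(1+p)$, there are codes on the sphere of radius $\sqrt{np}$, with rate tending to $R$, whose error probability under unit noise vanishes and has exponent at least $\Esp(R,p)$.}

\subsection{Problem Formulation}

A code consists of vectors $x_1,\dots,x_M\in\mathbb{R}^n$ with $|x_m|^2\le nS$. A sequence of codes has rate $R$ if $\frac1n\ln M\to R$. Messages are equiprobable. The receiver observes $x_m+N$ if message $m$ is sent, and $N$ if the slot is empty. It partitions $\mathbb{R}^n$ into regions $\calR_0,\calR_1,\dots,\calR_M$, where $\calR_0$ stands for ``noise.'' As in \cite{Merhav13},
\[
P_\FA=Q_1(\overline{\calR_0}),\qquad
P_\MD=\frac1M\sum_{m=1}^MW_{x_m}(\calR_0),\qquad
P_\DE=\frac1M\sum_{m=1}^MW_{x_m}(\overline{\calR_m}).
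\]
A triple $(E_\FA,E_\MD,E_\DE)$ is \emph{achievable at rate $R$} if some sequence of codes of rate $R$, with suitable partitions, has $P_\DE\to0$ and has at least these three exponents. Since $P_\MD\le P_\DE$, we may assume $E_\DE\le E_\MD$. The case $E_\MD=0$ is covered by \cite{Wang10}, \cite{WCCW11}, so we take $E_\MD>0$.

In the broadcast channel, a codeword $x_{m_1m_2}$ with $|x_{m_1m_2}|^2\le nS$ carries two independent equiprobable messages of rates $R_1$ and $R_2$. Receiver 1 observes it in Gaussian noise of variance $\nu\in(0,1)$ and decodes $m_1$. Receiver 2 observes it in unit noise and decodes $m_2$. A pair $(E_1,E_2)$ is achievable if the two average error probabilities can simultaneously have at least these exponents.

\section{The Gaussianizing Map of a Code}

Fix a code and a noise level $t>0$. Let
\begin{equation}\label{Y}
Y=x_m/\sqrt t+N,
\end{equation}
with $m$ uniform, and let $q$ be the density of $Y$. The function $-\ln q(y)$ is $|y|^2/2$ minus a convex function, so the transport theorem applies. Let $G$ be the resulting map and let $H=\nabla G$. Almost everywhere, $H$ is symmetric with eigenvalues in $(0,1]$. For each message, define
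\begin{align*}
g_m&=\tfrac1n\E_m|G(Y)|^2, &
\tau_m&=\tfrac1n\E_m\,\mathrm{tr}\,H(Y),\\
\gamma_m&=\exp\big\{\tfrac1n\E_m\ln\det H(Y)\big\}, &
\iota_m&=\tfrac1n\calD(W_{x_m/\sqrt t}\,\|\,q).
\end{align*}

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(a)] $\E_m\langle N,G(Y)\rangle=n\tau_m$, and $\gamma_m\le\tau_m\le1$.
\item[(b)] $\iota_m=-\ln\gamma_m+\frac12(g_m-1)\le\frac1n\ln M$, and $\frac1M\sum_m|g_m-1|\le\sqrt{2/n}$.
\item[(c)] If $a>0$ and $a+c>0$, then $y\mapsto ay+cG(y)$ is bi-Lipschitz, and
\begin{equation}\label{jac}
\tfrac1n\E_m\ln\det\big(aI+cH(Y)\big)\ge\ln(a+c\gamma_m)+\frac{ac}{(a+c)^2}(\tau_m-\gamma_m).
\end{equation}
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} The identity in (a) is Gaussian integration by parts. The inequality $\gamma_m\le\tau_m$ compares a geometric mean with an arithmetic mean.

For (b), the equation $q=\varphi(G)\det H$ gives
\[
\ln\frac{\varphi(N)}{q(Y)}=\frac{|G(Y)|^2-|N|^2}{2}-\ln\det H(Y).
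\]
Taking $\E_m$ gives the identity, and $q(Y)\ge\varphi(N)/M$ gives the upper bound. After averaging over $m$, the variable $|G(Y)|^2$ is $\chi^2$ with $n$ degrees of freedom. Hence $\frac1M\sum_m|g_m-1|\le\E\big|\,|G(Y)|^2/n-1\big|\le\sqrt{2/n}$.

In (c), the map is Lipschitz, and its derivative is symmetric with eigenvalues between $a$ and $a+c$. It is therefore bi-Lipschitz. Consider
\[
\psi(u)=\ln(a+ce^u)-\frac{ac}{(a+c)^2}\,e^u,\qquad u\le0 .
\]
Its second derivative is
\[
\psi''(u)=ace^u\left[\frac1{(a+ce^u)^2}-\frac1{(a+c)^2}\right].
\]
The bracket has the same sign as $c$, so $\psi$ is convex. Let $u$ be the logarithm of a uniformly chosen eigenvalue of $H(Y)$. Then $\E_mu=\ln\gamma_m$ and $\E_me^u=\tau_m$, and (\ref{jac}) is the inequality $\E_m\psi(u)\ge\psi(\E_mu)$. $\Box$

\medskip\noindent\textbf{Discussion.} Applying Jensen's inequality to the Jacobian of a transport map is a known method \cite{McCann97}, \cite{Rioul17}. What we need in addition is the last term of (\ref{jac}), which is available because $G$ is a contraction. For a Gaussian input with a pilot, $G$ removes the pilot and rescales, so $\tau_m=\gamma_m$. For a general code, the excess $\tau_m-\gamma_m$ changes both the energy and the entropy of the test channel. Inequality (\ref{jac}) will show that the net change never favors the code.

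\section{Performance}

Fix $0<p\le S$. Think of a codeword as a pilot of power $S-p$ plus an orthogonal data part of power $p$. Consider a test channel that multiplies these parts by $\alpha$ and $b$, respectively, and adds noise of variance $w>0$. Define
\begin{align}
\Delta(\alpha,b,w)&=\tfrac12\big[(1-\alpha)^2(S-p)+(1-b)^2p+w-1-\ln w\big],\\
I_1(b,w)&=\tfrac12\ln\Big(1+\frac{b^2p}{w}\Big),\\
I_2(\alpha,b,w)&=\tfrac12\ln\Big(1+\frac{[\alpha]_+^2(S-p)}{b^2p+w}\Big),\\
\Phi_\omega(\alpha,b,w)&=\tfrac12\Big[\frac{\alpha^2(S-p)+b^2p+w}{\omega}-1-\ln\frac w\omega\Big]-\min\{R,I_1(b,w)\}.
\end{align}
Here $\Delta$ is the divergence of the test channel from the true channel. The parameter $\omega>0$ is the variance under the noise hypothesis; it equals $1$ in the slotted problem. Finally, let
\begin{align}
F_\omega(E;R,p)&=\min\{\Phi_\omega:\ \Delta\le E\},\label{F}\\
\Ecl(R_2,p)&=\min\{\Delta:\ I_2\le R_2\}.\label{Ecl}
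\end{align}

\begin{theorem}
Let $R>0$, $E_\FA\ge0$, $E_\MD>0$ and $0\le E_\DE\le E_\MD$. Put $p=p^*(R,E_\DE)$.
\begin{enumerate}
\item[(a)] If $(E_\FA,E_\MD,E_\DE)$ is achievable at rate $R$, then
\begin{equation}\label{region}
p\le S\qquad\text{and}\qquad E_\FA\le F_1(E_\MD;R,p).
\end{equation}
\item[(b)] If $R\ge\Rcr(p)$, then (\ref{region}) is also sufficient for achievability.
\end{enumerate}
In particular, (\ref{region}) describes the entire region when $R\ge\Rcr(S)$, and it describes the case $E_\DE=0$ at every rate.
\end{theorem}

\begin{theorem}
Consider the broadcast channel, and let $R_1,R_2,E_1,E_2>0$.
\begin{enumerate}
\item[(a)] If $(E_1,E_2)$ is achievable, then $p=\nu\,p^*(R_1,E_1)$ satisfies $p\le S$, and
\begin{equation}\label{bc}
R_2\le I_2+[I_1-R_1]_+\qquad\text{whenever }\alpha\ge0\text{ and }\Delta\le E_2 .
\end{equation}
\item[(b)] For every $p_0\in(0,S)$, the boundary point
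\[
\Big(\tfrac12\ln\big(1+\tfrac{p_0}\nu\big),\ \tfrac12\ln\tfrac{1+S}{1+p_0}\Big)
\]
of the capacity region has a neighborhood with the following property. For $(R_1,R_2)$ in this neighborhood, $(E_1,E_2)$ is achievable if and only if some $p\in(0,S)$ satisfies
\begin{equation}\label{bcexact}
E_1\le\Esp(R_1,p/\nu)\qquad\text{and}\qquad E_2\le\Ecl(R_2,p).
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textbf{Discussion.} We comment on two cases in which $F_1$ is explicit.

1. Let $E_\DE=0$, so that $p=e^{2R}-1$. This is the FA--MD problem studied in \cite{Wang10}, \cite{WCCW11}. The optimality conditions of (\ref{F}) give the trade-off curve
\[
E_\MD=\Delta(s,w,w),\qquad E_\FA=\Phi_1(s,w,w),\qquad 0\le s\le1,
\]
where $w$ is the positive root of $pw^2+(1-sp)w=1$. For example, take $S=10$, $R=\frac12\ln2$ and $E_\MD=2$. The optimal FA exponent is then about $0.54$, whereas $F_1(2;R,S)$, the value without a pilot, is about $0.33$.

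2. Put $t=p/(e^{2R}-1)$. For $E\le S/2$, the triangle inequality gives
\begin{equation}\label{simple}
F_1(E;R,p)\ge\big(\sqrt{S/2}-\sqrt E\big)^2-R .
\end{equation}
Equality holds when $E\le\frac S2(1-t^{-1/2})^2$, as is seen by taking $\alpha=b=1-\sqrt{2E/S}$ and $w=1$. The right side of (\ref{simple}) does not depend on $p$. In this range, therefore, there is no tension between decoding and detection, and the pilot is unnecessary. The range always contains $E=E_\DE$, as the choice $r=e^R$ in (\ref{esp}) shows.

\section{Proof of Theorem 1}

Call a sequence of codes of rate $R$ \emph{$t$-decodable} if the channel (\ref{Y}) satisfies $I(m;Y)=nR-o(n)$. Since $I(m;Y)/n$ is the average of $\iota_m$, and $\iota_m\le R+o(1)$, this holds if and only if $\iota_m=R-o(1)$ for most messages. Here and below, ``most'' means all but a vanishing fraction, and the $o(1)$ terms are uniform over these messages. Throughout this section, $\gamma=e^{-R}$.

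\subsection{The Decoding Error Exponent}

\begin{proposition}\label{A}
Suppose that a sequence of codes of rate $R$ has a DE exponent at least $E$. If $t>1$ and $\Esp(R,t(e^{2R}-1))<E$, then the sequence is $t$-decodable.
\end{proposition}

\noindent\emph{Proof.} Let $a=\sqrt t$ and $p=t(e^{2R}-1)$. The substitution $r=c+a/\gamma$ in (\ref{esp}) gives
\begin{equation}\label{espc}
\Esp(R,p)=\min_{c>-a/\gamma}\Big\{\tfrac12\big[a^2+2ac\gamma+c^2-1\big]-\ln(a+c\gamma)\Big\}.
\end{equation}
The minimizer $c$ satisfies $(a+c\gamma)(a+c/\gamma)=1$. Both factors are positive and $a>1$, so $c<0$ and $a+c>0$. Also,
\[
(a+c)^2-1=ac\,(2-\gamma-1/\gamma)\ge0,
\]
and hence $a+c\ge1$.

Consider the test channel
\[
Z=aY+cG(Y)=x_m+aN+cG(Y).
\]
By a change of variables and Lemma \ref{lem},
\begin{align*}
\tfrac1n\calD(P_{Z|m}\|W_{x_m})
&=\tfrac12\big[a^2+2ac\tau_m+c^2g_m-1\big]-\tfrac1n\E_m\ln\det(aI+cH)\\
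&\le\tfrac12\big[a^2+2ac\gamma_m+c^2g_m-1\big]-\ln(a+c\gamma_m)\\
&\qquad+ac\Big[1-\frac1{(a+c)^2}\Big](\tau_m-\gamma_m).
\end{align*}
The last term is not positive. The function $u\mapsto acu-\ln(a+cu)$ is non-increasing on $(0,1]$, because $a(a+cu)\ge1$ there. By Lemma \ref{lem}(b), most messages have $g_m=1+o(1)$ and $\gamma_m\ge\gamma-o(1)$. For these messages,
\[
\tfrac1n\calD(P_{Z|m}\|W_{x_m})\le\Esp(R,p)+o(1).
\]

By Markov's inequality, most messages also have $W_{x_m}(\overline{\calR_m})\le nP_\DE\le e^{-n(E-o(1))}$. Since $\Esp(R,p)<E$, (\ref{dp}) yields a constant $\delta>0$ such that $\Pr\{Z\in\calR_m\mid m\}\ge\delta$ for most $m$.

Now $Z$ is a function of $Y$ alone. Thus there are disjoint sets $\calA_m$ with $\Pr\{Y\in\calA_m\mid m\}\ge\delta$ for most $m$. By disjointness, $q(\calA_m)\le n/M$ for most $m$. The gradient of $y\mapsto\ln[\varphi(y-x_m/\sqrt t)/q(y)]$ is $(x_m-\bar x(y))/\sqrt t$, where $\bar x(y)$ is the posterior mean of the codeword. By the Poincar\'e inequality, the variance of this function given $m$ is at most $4nS/t$. We apply (\ref{com}) to each such message separately, with $Q=q$, and obtain
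\[
\ln(M/n)\le n\iota_m+O(\sqrt n).
\]
Hence $\iota_m=R-o(1)$ for most $m$. $\Box$

\subsection{The False Alarm and Misdetection Exponents}

\begin{proposition}\label{B}
Let a sequence of codes of rate $R$ be $t$-decodable for some $t>0$, and put $p=t(e^{2R}-1)$. Then $p\le S$. Moreover, let $\calB\subseteq\mathbb{R}^n$ be sets such that $\frac1M\sum_mW_{x_m}(\overline{\calB})$ has exponent at least $E>0$ and $Q_\omega(\calB)$ has exponent at least $E'$. Then $E'\le F_\omega(E;R,p)$.
\end{proposition}

\noindent\emph{Proof.} The first claim follows from $I(m;Y)\le\frac n2\ln(1+S/t)$. We prove the second in five steps.

\medskip\noindent\emph{Step 1: The dual form of $F_\omega$.} For $\lambda>0$, define
\[
L(\lambda)=\min_{\alpha,b,w}\{\Phi_\omega+\lambda\Delta\},\qquad
A=\lambda+\frac1\omega,\qquad s=\frac\lambda A,\qquad v=\frac{1+\lambda}A .
\]
In the variables $(\alpha,b,y)$, where $y=b^2p+w$, the function $\Delta$ is convex. So is
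\[
\Phi_\omega=\tfrac12\Big[\frac{\alpha^2(S-p)+y}{\omega}-1+\ln\omega\Big]
+\max\Big\{-\tfrac12\ln y,\ -\tfrac12\ln(y-b^2p)-R\Big\}.
\]
We have $\Delta(1,1,1)=0$, $\Phi_\omega\ge0$ and $\Phi_\omega(0,0,\omega)=0$. Therefore
\begin{equation}\label{Lbounds}
0\le L(\lambda)\le\min\{\Phi_\omega(1,1,1),\ \lambda\Delta(0,0,\omega)\},
\end{equation}
and by Lagrange duality, for $E>0$,
\begin{equation}\label{dual}
F_\omega(E;R,p)=\sup_{\lambda>0}\,[L(\lambda)-\lambda E].
\end{equation}
Completing the square shows that $\alpha=s$ is optimal and that
\begin{equation}\label{LK}
L(\lambda)=\frac{sS}{2\omega}+\frac{\ln\omega}2-\frac{1+\lambda}2+\min_{b,w}K(b,w),
\end{equation}
where
\[
K(b,w)=\frac A2\big[(b-s)^2p+w\big]-\frac{1+\lambda}2\ln w-\min\{R,I_1\}.
\]
The function $K$ is strictly convex in $(b,y)$ and has compact sublevel sets. Its minimizer is therefore unique and continuous in $(\lambda,p)$. Together with (\ref{Lbounds}) and (\ref{dual}), this shows that $F_\omega$ is continuous in $(E,p)$ for $E>0$.

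\medskip\noindent\emph{Step 2: The parameters of the test channel.} Let $(b,w)$ minimize $K$, and put
\begin{equation}\label{params}
a=\min\{\sqrt v,s\sqrt t\},\qquad c=\frac{(b-s)\sqrt t}{\gamma},\qquad
\sigma^2=[w-b^2t]_+,\qquad\beta=a+c\gamma .
\end{equation}
These are continuous functions of $\lambda$. Let $K_0$ be $K$ with $\min\{R,I_1\}$ replaced by $R$. Then $K\ge K_0$, with equality exactly when $w\le b^2t$. The function $K_0$ is strictly convex and is minimized at $(s,v)$. There are two cases.
\begin{enumerate}
\item[(i)] If $v\le s^2t$, then $(b,w)=(s,v)$. Thus $a=\sqrt v$ and $c=\sigma=0$.
\item[(ii)] If $v>s^2t$, then $w\ge b^2t$, since otherwise $(b,w)$ would be a local minimum of $K_0$ different from $(s,v)$. Also $b\ge s$, since otherwise replacing $b$ by $\max\{|b|,s\}$ would decrease $K$. Thus $a=s\sqrt t$, $c\ge0$, $\beta=b\sqrt t$ and $w=\beta^2+\sigma^2$.
\end{enumerate}
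Define the convex function
\[
\Psi(J)=\frac\lambda2\ln(e^{2J}+\sigma^2)+\frac12\ln(e^{2J+2R}+\sigma^2).
\]
In both cases, direct substitution gives
\begin{equation}\label{minK}
\min K=\frac A2\big[a^2+2ac\gamma+c^2+\sigma^2\big]-\Psi(\ln\beta).
\end{equation}
In case (ii), the right side of (\ref{minK}) still equals a value of $K$ when $c$ is varied with $a$ and $\sigma$ held fixed. Its derivative in $c$ must therefore vanish, and this gives
\begin{equation}\label{stat}
\Psi'(\ln\beta)=A(a+c\gamma)(a+c/\gamma)\ge A(a+c)^2 .
\end{equation}

\medskip\noindent\emph{Step 3: A homogeneous subcode.} By Lemma \ref{lem}(b), $t$-decodability and Markov's inequality, most messages satisfy
\[
g_m=1+o(1),\qquad\iota_m=R+o(1),\qquad\gamma_m=\gamma+o(1),\qquad
W_{x_m}(\overline\calB)\le e^{-n(E-o(1))}.
\]
For these messages, the vector
\[
\Big(\tfrac1n|x_m|^2,\ \ \tfrac1n\E_m\langle x_m,G(Y)\rangle,\ \ \tau_m\Big)
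\]
lies in a fixed bounded set. Divide this set into cubes of side $1/n$, and let $\calS$ be the set of these messages in the most populated cube. Then $M/|\calS|=O(n^3)$. Along a subsequence of block lengths, the vector converges, uniformly over $\calS$, to a limit $(S',\mu,\tau)$. Here $S'\le S$ and $\tau\ge\gamma$.

From now on, $m$ is uniform on $\calS$, while $G$ remains the map of the full code. The new density $q_\calS$ of $Y$ is at most $(M/|\calS|)\,q$. Hence
\begin{equation}\label{Isub}
I(m;Y)=\frac n{|\calS|}\sum_{m\in\calS}\iota_m-\calD(q_\calS\|q)\ge nR-o(n).
\end{equation}

\medskip\noindent\emph{Step 4: The test channel.} Fix $\lambda>0$ and $\epsilon>0$, and let
\[
U=sx_m+aN+cG(Y),\qquad Z=U+\sqrt{\sigma^2+\epsilon}\;N' .
\]
Define
\[
J=\ln\beta+\frac{ac}{(a+c)^2}(\tau-\gamma),\qquad
\xi=a^2+2ac\tau+c^2+\sigma^2 .
\]
We claim that
\begin{align}
\tfrac1nh(U\mid m=m')&\ge\tfrac12\ln(2\pi e)+J-o(1)\qquad\text{for every }m'\in\calS,\label{h1}\\
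\tfrac1nh(U)&\ge\tfrac12\ln(2\pi e)+J+R-o(1).\label{h2}
\end{align}
In case (ii), $U=aY+cG(Y)$ is a bi-Lipschitz function of $Y$, and both claims follow from (\ref{jac}) and (\ref{Isub}). In case (i), $U=sx_m+aN$ and $J=\ln a$. Since $a^2/s^2\le t$, we have $I(m;U)\ge I(m;Y)$, and the claims again follow from (\ref{Isub}).

By Lemma \ref{lem}(a), uniformly over $\calS$,
\[
\tfrac1n\E_m|Z-sx_m|^2\to\xi+\epsilon,\qquad
\tfrac1n\E_m\langle x_m,Z-sx_m\rangle\to c\mu .
\]
We combine these limits with (\ref{h1}), (\ref{h2}) and (\ref{epi}) to obtain
\begin{align}
\tfrac1n\calD(P_{Z|m}\|W_{x_m})&\le d(\lambda)+\frac\epsilon2+o(1)\qquad\text{for every }m\in\calS,\label{dbound}\\
\tfrac1n\calD(P_Z\|Q_\omega)&\le f(\lambda)+\frac\epsilon{2\omega}+o(1),\label{fbound}
\end{align}
where
\begin{align*}
d(\lambda)&=\tfrac12\Big[(1-s)^2S'-2(1-s)c\mu+\xi-1-\ln(e^{2J}+\sigma^2)\Big],\\
f(\lambda)&=\tfrac12\Big[\frac{s^2S'+2sc\mu+\xi}\omega-1+\ln\omega-\ln(e^{2J+2R}+\sigma^2)\Big].
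\end{align*}
Both functions are continuous. Letting $\epsilon\to0$ in (\ref{dbound}) and (\ref{fbound}) shows that both are non-negative.

Since $\lambda(1-s)=s/\omega$, the unknown correlation $\mu$ cancels in the combination
\[
f(\lambda)+\lambda d(\lambda)=\frac{sS'}{2\omega}+\frac{\ln\omega}2-\frac{1+\lambda}2+\frac A2\,\xi-\Psi(J).
\]
By the convexity of $\Psi$ and (\ref{stat}),
\[
\Psi(J)\ge\Psi(\ln\beta)+Aac(\tau-\gamma).
\]
This also holds in case (i), where $c=0$. So the terms in $\tau$ cancel as well, and (\ref{LK}) and (\ref{minK}) give
\begin{equation}\label{key}
f(\lambda)+\lambda d(\lambda)\le L(\lambda)\qquad\text{for every }\lambda>0 .
\end{equation}

\medskip\noindent\emph{Step 5: Change of measure.} Suppose that $d(\lambda)<E$, and take $\epsilon$ small. By (\ref{dp}) and (\ref{dbound}), there is $\delta>0$ such that $\Pr\{Z\in\calB\mid m\}\ge\delta$ for all $m\in\calS$ and all large $n$.

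Let $\ell=\ln(p_Z/Q_\omega)$. We have $\nabla\ln p_Z(Z)=-\E[N'\mid Z]/\sqrt{\sigma^2+\epsilon}$ and $\E|Z|^2=O(n)$, so $\E|\nabla\ell(Z)|^2=O(n)$. Given $m$, the vector $Z$ is a Lipschitz function of $(N,N')$, with a constant that does not depend on $n$. The Poincar\'e inequality therefore gives $\E\,\mathrm{Var}(\ell(Z)\mid m)=O(n)$. By (\ref{com}) and (\ref{fbound}), after letting $\epsilon\to0$,
\begin{equation}\label{impl}
d(\lambda)<E\quad\Longrightarrow\quad E'\le f(\lambda).
\end{equation}

It remains to choose $\lambda$. If $d(\lambda)<E$ for all $\lambda$, then $E'\le L(\lambda)$ for all $\lambda$, and (\ref{Lbounds}) gives $E'\le0\le F_\omega(E;R,p)$. Otherwise, note that $d(\lambda)\le L(\lambda)/\lambda\to0$ as $\lambda\to\infty$. By continuity, every $E''\in(0,E)$ equals $d(\lambda)$ for some $\lambda$. For this $\lambda$, (\ref{impl}), (\ref{key}) and (\ref{dual}) give
\[
E'\le L(\lambda)-\lambda E''\le F_\omega(E'';R,p).
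\]
Letting $E''\uparrow E$ completes the proof. $\Box$

\medskip\noindent\emph{Proof of Theorem 1(a).} If $E_\DE=0$, the codes are $1$-decodable by Fano's inequality. If $E_\DE>0$, Proposition \ref{A} shows that they are $t$-decodable for every $t>1$ with $t(e^{2R}-1)<p^*(R,E_\DE)$. Apply Proposition \ref{B} with $\omega=1$ and $\calB=\overline{\calR_0}$. In the second case, let $t(e^{2R}-1)$ increase to $p^*(R,E_\DE)$ and use the continuity of $F_1$ in $p$. $\Box$

\subsection{Achievability}

Take a code from Shannon's theorem with power $p$. Append to every codeword one further coordinate, equal to $\sqrt{n(S-p)}$. The extra coordinate affects neither the rate nor the normalization of the exponents. Let $Q_{\mathcal C}$ be the output density of the resulting code. We declare noise when $Q_{\mathcal C}<e^{n\theta}Q_1$, and otherwise decode by maximum likelihood. This is the Neyman--Pearson case of the rule in \cite{Merhav13}.

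Fix $\lambda>0$. Let $s=\lambda/(1+\lambda)$ and $\Gamma=\int Q_{\mathcal C}^sQ_1^{1-s}$. We claim that, with $\omega=1$,
\begin{equation}\label{Gamma}
-(1+\lambda)\ln\Gamma\ge nL(\lambda)-o(n).
\end{equation}
The integral factors. The pilot coordinate contributes
\[
\frac{ns(S-p)}2=\frac{n(S-p)}2\min_\alpha\big[\alpha^2+\lambda(1-\alpha)^2\big]
\]
to the left side of (\ref{Gamma}).

Now restrict attention to the other $n$ coordinates. Let $Z$ have density proportional to $Q_{\mathcal C}^sQ_1^{1-s}$, and draw $m$ from the receiver's posterior given $Z$. By the chain rule, the contribution of these coordinates is
\[
\calD(P_Z\|Q_1)+\lambda\calD(P_Z\|Q_{\mathcal C})
\ge\calD(P_Z\|Q_1)+\lambda\,\E\,\calD(P_{Z|m}\|W_{x_m}).
\]
Put $b=\E\langle x_m,Z\rangle/(np)$ and $w=\E|Z-bx_m|^2/n$. Since $|x_m|^2=np$,
\[
\E|Z|^2=n(b^2p+w),\qquad\E|Z-x_m|^2=n\big[(1-b)^2p+w\big].
\]
Moreover,
\[
h(Z\mid m)\le\tfrac n2\ln(2\pi ew),\qquad
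h(Z)\le\tfrac n2\ln(2\pi ew)+\min\{\ln M,\ nI_1(b,w)\}.
\]
Substituting these bounds and adding the pilot's contribution gives $n(\Phi_1+\lambda\Delta)-o(n)$ at $(s,b,w)$. This proves (\ref{Gamma}).

The Chernoff bounds give $P_\MD\le e^{n\theta(1-s)}\Gamma$ and $P_\FA\le e^{-n\theta s}\Gamma$. With $\theta=L(\lambda)-(1+\lambda)E_\MD$, the two exponents are at least $E_\MD$ and $L(\lambda)-\lambda E_\MD$. If $F_1(E_\MD;R,p)>0$, the supremum in (\ref{dual}) is attained, by (\ref{Lbounds}), and we use the maximizing $\lambda$. If $F_1(E_\MD;R,p)=0$, we never declare noise.

Finally, $P_\DE$ is at most $P_\MD$ plus the error probability of the spherical code. It therefore vanishes, with exponent at least $\min\{E_\MD,\Esp(R,p)\}=E_\DE$. This proves Theorem 1(b). $\Box$

\section{Proof of Theorem 2}

\subsection{The Outer Bound}

Fix $\omega>0$. Let $\calB_{m_2}$ be the decoding region of $m_2$ at receiver 2. These regions are disjoint, so the average of $Q_\omega(\calB_{m_2})$ is at most $1/M_2$. This is the hypothesis-testing view of decoding used in \cite{PPV10}. By Markov's inequality, there is a message $m_2$ with $Q_\omega(\calB_{m_2})\le4/M_2$ for which both conditional error probabilities are at most four times their averages.

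Consider the code $\{x_{m_1m_2}\}_{m_1}$, whose rate is $R_1$. Proposition \ref{A}, applied after scaling by $1/\sqrt\nu$, shows that this code is $t$-decodable for every $t>\nu$ with $t(e^{2R_1}-1)<p=\nu p^*(R_1,E_1)$. Apply Proposition \ref{B} with $\calB=\calB_{m_2}$, and let $t$ increase to its limit. We obtain $p\le S$ and
\[
R_2\le F_\omega(E_2;R_1,p)\qquad\text{for every }\omega>0 .
\]
Given $(\alpha,b,w)$ with $\alpha\ge0$ and $\Delta\le E_2$, choose $\omega=\alpha^2(S-p)+b^2p+w$. Then $\Phi_\omega=I_2+[I_1-R_1]_+$, which proves (\ref{bc}).

\subsection{The Inner Bound}

Fix $p\in(0,S)$. Draw the cloud centers $u_{m_2}$ independently and uniformly from the sphere of radius $\sqrt{n(S-p)}$. In the orthogonal complement of each center, place an isometric copy of one spherical code of radius $\sqrt{np}$ and rate $R_1$. The transmitted word is the sum of a center $u$ and a satellite $x'$. Each receiver selects the center at the smallest angle from its observation. Receiver 1 then decodes the satellite.

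Write the observation of receiver 2 as $\alpha u+bx'+z$, where $z$ is orthogonal to $u$ and $x'$, and $|z|^2=nw$. The variables $\alpha$ and $b$ are Gaussian, $nw$ is $\chi^2$ with $n-2$ degrees of freedom, and the three are independent. They obey a large deviation principle with rate function $\Delta$.

When $\alpha>0$, the angle $\phi$ between the observation and $u$ satisfies $\sin\phi=e^{-I_2}$. A spherical cap of angle $\phi\le\pi/2$ has normalized measure at most $(\sin\phi)^{n-1}$. So, for every $\alpha$, the conditional probability of selecting a wrong center is at most $\min\{1,M_2e^{-(n-1)I_2}\}$. By Varadhan's lemma, the exponent of receiver 2, averaged over the ensemble, is at least
\[
E_r=\min_{\alpha,b,w}\big\{\Delta+[I_2-R_2]_+\big\}.
\]
In the same way, receiver 1 finds the center with exponent at least $E_r^\nu$, which is defined like $E_r$ with $\Delta$ replaced by
\[
\Delta_\nu=\tfrac12\Big[\frac{(1-\alpha)^2(S-p)+(1-b)^2p+w}\nu-1-\ln\frac w\nu\Big].
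\]
If $\Rcr(p/\nu)\le R_1<\frac12\ln(1+p/\nu)$, take the satellite code from Shannon's theorem. Markov's inequality then yields one sequence of codes that achieves the pair
\begin{equation}\label{inner}
\big(\min\{\Esp(R_1,p/\nu),E_r^\nu\},\ E_r\big).
\end{equation}

\subsection{Agreement Near the Boundary}

Let $p_-=\nu(e^{2R_1}-1)$ and $p_+=(1+S)e^{-2R_2}-1$. Both tend to $p_0$ as the rates approach the given boundary point. We claim that, in a small enough neighborhood, the following statements hold for all $p\in[p_-,p_+]$:
\begin{enumerate}
\item[(1)] $R_1+R_2>\frac12\ln(1+S)$.
\item[(2)] Every minimizer in (\ref{Ecl}) has $\alpha>0$ and $I_1<R_1$.
\item[(3)] $E_r=\Ecl(R_2,p)$.
\item[(4)] $R_1\ge\Rcr(p/\nu)$ and $\Esp(R_1,p/\nu)\le E_r^\nu$.
\end{enumerate}

Statement (1) holds at the boundary point because $\nu<1$, and so it holds nearby.

As the rates approach that point, $E_r\le\Ecl\to0$. The minimizers of both problems therefore tend to $(1,1,1)$, the only zero of $\Delta$. There $I_1$ tends to $\frac12\ln(1+p_0)$, which is smaller than the limit of $R_1$. This gives (2).

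Near $(1,1,1)$, the derivative of $\Delta+I_2$ in $\alpha$ is positive. Hence a minimizer for $E_r$ cannot have $I_2>R_2$, and (3) follows.

For (4), note that $R_1$ tends to the capacity at signal-to-noise ratio $p_0/\nu$, which exceeds the critical rate, and that $\Esp(R_1,p/\nu)\to0$. On the other hand, $E_r^\nu$ stays bounded away from zero. Indeed, $\Delta_\nu$ vanishes only at $(1,1,\nu)$, where $I_2$ exceeds the limit of $R_2$.

Suppose now that (\ref{bcexact}) holds with $E_1,E_2>0$. Then $p_-<p<p_+$, and (\ref{inner}), (3) and (4) show that $(E_1,E_2)$ is achievable.

Conversely, let $(E_1,E_2)$ be achievable, and put $p=\nu p^*(R_1,E_1)$. Then $p>p_-$ and $E_1=\Esp(R_1,p/\nu)$. At the point $(1,1,1)$, the bound (\ref{bc}) reads
\[
R_2\le\tfrac12\ln\frac{1+S}{1+p}+\Big[\tfrac12\ln(1+p)-R_1\Big]_+ .
\]
By (1), the bracket must vanish, and so $p\le p_+$. Suppose that $E_2>\Ecl(R_2,p)$. Take a minimizer in (\ref{Ecl}) and decrease $\alpha$ slightly. By (2), the new point has $\alpha>0$, $\Delta\le E_2$, $I_2<R_2$ and $I_1<R_1$. This contradicts (\ref{bc}). Hence (\ref{bcexact}) holds. $\Box$

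\begin{thebibliography}{99}
\bibitem{AM18} R.~Averbuch and N.~Merhav, ``Exact random coding exponents and universal decoders for the asymmetric broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Bergmans74} P.~P.~Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, 1974.
\bibitem{Brenier91} Y.~Brenier, ``Polar factorization and monotone rearrangement of vector-valued functions,'' \emph{Comm. Pure Appl. Math.}, vol.~44, 1991.
\bibitem{Caffarelli00} L.~A.~Caffarelli, ``Monotonicity properties of optimal transportation and the FKG and related inequalities,'' \emph{Comm. Math. Phys.}, vol.~214, 2000.
\bibitem{CP23} S.~Chewi and A.-A.~Pooladian, ``An entropic generalization of Caffarelli's contraction theorem via covariance inequalities,'' \emph{C. R. Math.}, vol.~361, 2023.
\bibitem{FT17} S.~L.~Fong and V.~Y.~F.~Tan, ``A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincar\'e inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
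\bibitem{Haroutunian68} E.~A.~Haroutunian, ``Estimates of the error exponent for the semicontinuous memoryless channel,'' \emph{Probl. Peredachi Inf.}, vol.~4, 1968.
\bibitem{KM11} Y.~Kaspi and N.~Merhav, ``Error exponents for broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{McCann97} R.~J.~McCann, ``A convexity principle for interacting gases,'' \emph{Adv. Math.}, vol.~128, 1997.
\bibitem{Merhav13} N.~Merhav, ``Codeword or noise? Exact random coding exponents for slotted asynchronism,'' arXiv:1308.4572, 2013.
\bibitem{NSD13} B.~Nazer, Y.~Y.~Shkel and S.~C.~Draper, ``The AWGN red alert problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{PPV10} Y.~Polyanskiy, H.~V.~Poor and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{PV14} Y.~Polyanskiy and S.~Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
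\bibitem{Rioul17} O.~Rioul, ``Yet another proof of the entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{Shannon59} C.~E.~Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, 1959.
\bibitem{TCW09} A.~Tchamkerten, V.~Chandar and G.~W.~Wornell, ``Communication under strong asynchronism,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{TCW13} A.~Tchamkerten, V.~Chandar and G.~W.~Wornell, ``Asynchronous communication: capacity bounds and suboptimality of training,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Wang10} D.~Wang, \emph{Distinguishing Codes from Noise: Fundamental Limits and Applications to Sparse Communication}, M.S. thesis, MIT, 2010.
\bibitem{WCCW11} D.~Wang, V.~Chandar, S.-Y.~Chung and G.~W.~Wornell, ``Error exponents in asynchronous communication,'' in \emph{Proc. IEEE ISIT}, 2011.
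\bibitem{WM14} N.~Weinberger and N.~Merhav, ``Codeword or noise? Exact random coding exponents for joint detection and decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{WM17} N.~Weinberger and N.~Merhav, ``Channel detection in coded communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{WPA08} L.~Weng, S.~S.~Pradhan and A.~Anastasopoulos, ``Error exponent regions for Gaussian broadcast and multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\end{thebibliography}

\end{document}
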